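# A short proof of the orthogonal cone structure of kernelized spectral clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schiebinger, Wainwright and Yu proved that the normalized Laplacian embedding of a sample from a well-separated nonparametric mixture concentrates in narrow cones around orthogonal axes. We give a short, self-contained proof of a stronger statement, with explicit constants and without their coupling parameter or tail function. The proof compares the sample eigenvectors directly with the weighted indicators of the latent classes, so no population eigenfunction appears. The same deterministic lemma also gives their population theorem, with a better bound and no smallness hypothesis.

## 1. Setting and results

### 1.1 Setting

We use the setting of [SWY]. Let $\mathcal X$ be compact, and let $k:\mathcal X^2\to(0,b]$ be a continuous, symmetric, positive semidefinite kernel. Let $\bar P=\sum_{m=1}^K w_mP_m$ be a mixture with $K\ge2$ and $w=\min_m w_m>0$. Put
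$$q_m(x)^2=\int k(x,y)\,dP_m(y),\qquad \bar q^{\,2}=\sum_m w_mq_m^2 .$$
Let $r>0$ be such that $q_m\ge r$ holds $P_m$-almost surely for every $m$, and put $B=b/r^2\ge1$.

Write $\kappa_{m\ell}=\iint k\,dP_m\,dP_\ell$ and $\kappa_m=\sum_\ell w_\ell\kappa_{m\ell}$. Let $J_m$ be the probability measure $k\,d(P_m\otimes P_m)/\kappa_{mm}$ on $\mathcal X^2$, and let $\pi_m$ be its marginal. The *similarity* and the *indivisibility* are
$$S=\max_{m\ne\ell}\frac{\kappa_{m\ell}}{\kappa_m},\qquad 
\Gamma=\min_m\ \inf_{0<\pi_m(Y)<1}\frac{J_m(Y\times Y^c)}{\pi_m(Y)\,\pi_m(Y^c)} .$$
An empty infimum is read as $1$. We have $\Gamma>0$ because $\min k>0$. We have $\Gamma\le1$ because Cauchy–Schwarz for the kernel gives $J_m(Y\times Y)\ge\pi_m(Y)^2$.

The following quantities are needed only to state the results of [SWY]. They are the *coupling* $\mathcal C$, the *tail function* $\psi$, and the *difficulty* $\varphi$ with its finite-sample version $\varphi_n$:
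$$\mathcal C=\max_m\Big\|\frac{k}{q_m\otimes q_m}-\frac{w_mk}{\bar q\otimes\bar q}\Big\|^2_{L^2(P_m\otimes P_m)},\qquad
\psi(t)=\sum_mP_m\Big[\frac{q_m^2}{\|q_m\|^2_{L^2(\bar P)}}<t\Big],$$
$$\varphi=\frac{\sqrt{K(S+\mathcal C)}}{w\Gamma^2},\qquad \varphi_n=\varphi+\frac{n^{-1/2}+\delta}{\Gamma^2}.$$

Let $(X_i,Z_i)_{i\le n}$ be i.i.d. copies of $(X,Z)$, where $\Pr(Z=m)=w_m$ and $X\sim P_m$ given $Z=m$. Put $\mathcal Z_m=\{i:Z_i=m\}$ and
$$D_i=\frac1n\sum_jk(X_i,X_j),\qquad L_{ij}=\frac{k(X_i,X_j)}{n\sqrt{D_iD_j}} .$$
Let the columns of $V\in\mathbb R^{n\times K}$ be orthonormal eigenvectors for the $K$ largest eigenvalues of $L$. The *embedding* $\Phi_i\in\mathbb R^K$ of $X_i$ is the $i$th row of $V$.

For $0<\theta<\pi/4$, the embedded sample has *$(\alpha,\theta)$-orthogonal cone structure* (OCS) if some orthonormal basis $e_1,\dots,e_K$ of $\mathbb R^K$ satisfies
$$\#\{i\in\mathcal Z_m:\ \Phi_i\ne0,\ \angle(\Phi_i,e_m)<\theta\}\ge(1-\alpha)|\mathcal Z_m|\qquad\text{for all }m .$$
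For $\alpha\ge1$ the condition is void.

### 1.2 What was known

The main theorem of [SWY] is the following.

**Cone theorem** ([SWY, Theorem 2]). *There are $c,c_0,c_1,c_2>0$, depending only on $b$ and $r$, with the following property. Suppose that $0<\delta<\|k\|_{\bar P}/(b\sqrt{2\pi})$, that $\varphi_n\le c\Gamma^2$, and that $t>c_0\sqrt{\varphi_n}/w^3$. Then, with probability at least*
$$1-8K^2\exp\Big(-\frac{c_2n\delta^4}{\delta^2+S+\mathcal C}\Big),$$
*the embedded sample has $(\alpha,\theta)$-OCS with*
$$\sin2\theta\le\tau:=\frac{c_0\sqrt{\varphi_n}}{w^3t-c_0\sqrt{\varphi_n}},\qquad 
\alpha\le\frac{c_1\varphi_n}{w^{3/2}}+\psi(2t).\tag{1}$$

We have corrected a misprint. The printed angle bound is $|\cos\theta|\le\tau$, which no $\theta\in(0,\pi/4)$ satisfies once $\tau\le1/\sqrt2$. What the proof in [SWY] bounds by $\tau$ is the cosine of the angle between embedded points with different labels. The form (1) covers each reading:

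- Points in different cones satisfy $|\cos\angle(\Phi_i,\Phi_j)|\le\sin2\theta\le\tau$.
- We also have $\sin\theta\le\tau$.
- When $\tau>1/\sqrt2$, the printed inequality follows by enlarging $\theta$ towards $\pi/4$.

The original proof has three stages.

1. A population theorem (recalled below) is proved from Stewart's perturbation theorem for invariant subspaces, a Hilbert–Schmidt estimate and a spectral separation estimate.
2. It is transferred to the sample through three intermediate operators and two more eigenspace perturbation lemmas.
3. Most $K$-tuples with distinct labels are shown to be nearly orthogonal, and the cones are extracted from them.

Four of these lemmas and the final extraction are proved in a separate supplement. I know of no other proof of this theorem. García Trillos, Hoffmann and Hosseini [GHH] prove an analogue on manifolds with shrinking bandwidth and different parameters. Their proof also passes through population eigenfunctions.

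### 1.3 What is new

**Theorem A.** *Let $\delta>0$ satisfy $n^{-1/2}+\delta\le w\Gamma^2/(32B)$. With probability at least $1-(2K+1)e^{-n\delta^2/3}$, the embedded sample has $(\alpha,\theta)$-OCS for every $\theta\in(0,\pi/4)$, with one common basis and*
$$\alpha=\frac{72\,KB^2\,(S+\delta^2)}{w^3\,\Gamma^2\,\sin^2\theta}.$$

**Corollary.** *The cone theorem holds with $c_0=9B^2$, $c_1=32B$ and $c_2=1/3$. The hypothesis $\varphi_n\le c\Gamma^2$ and the upper bound on $\delta$ are not needed.*

For fixed $\theta,K,w,\Gamma,B$ and confidence level, Theorem A gives $\alpha=O(S+1/n)$. The bound in (1) is of order $\sqrt{S+\mathcal C}+n^{-1/2}+\psi(2t)$.

For the population result, let $\bar T$ be the operator on $L^2(\bar P)$ with kernel $k/(\bar q\otimes\bar q)$. Let $\mathcal R$ be the span of its top $K$ eigenfunctions, and let $\mathcal Q=\operatorname{span}(q_1,\dots,q_K)$. As in [SWY], assume for this result that $\dim\mathcal Q=K$. We write $\Pi$ for orthogonal projections.

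**Theorem B.** $\ \|\Pi_{\mathcal Q}-\Pi_{\mathcal R}\|_{\rm HS}\le 6K\sqrt S/\Gamma\le6\varphi$.

This contains [SWY, Theorem 1], which gives the bound $16\sqrt{12+b_{\max}}\,\varphi$ under the hypothesis $\varphi\le\Gamma^2/(576\sqrt{12+b_{\max}})$. There $b_{\max}\ge0$ is a further parameter of the mixture. Theorem B is not used to prove the cone theorem, whose complete proof is Sections 2–4.

**Sources of the ideas.** Bounding the distance from cluster indicators to eigenvectors by a Rayleigh quotient is the "structure theorem" of Peng, Sun and Zanetti [PSZ]; see also [MS, TZ]. Its form with an orthogonal alignment is in Mizutani [Mi]. These results take the $(K+1)$st eigenvalue as given.

That eigenvalue can be bounded by deleting the edges between clusters, as in [CKKMP], when the clusters are well connected relative to the degrees of the *whole* graph. The parameter $\Gamma$ involves only the degrees *within* a component, and [SWY] compare the two normalizations through $\mathcal C$. Lemma 2 shows that positive semidefiniteness alone does this job, at the cost of a factor $K$. I have not seen this observation elsewhere.

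Lemma 1 is Cheeger's inequality in the form of Lawler and Sokal [LS]. The covariance operators in Section 3 follow Rosasco, Belkin and De Vito [RBD], and the permutation argument there is Hoeffding's [H].

All of these steps are proved below. Beyond textbook Hilbert space theory, we use without proof only McDiarmid's inequality [McD]. It says that if a function $F$ of $n$ independent variables changes by at most $a$ when one variable changes, then $\Pr(F>\mathbb EF+u)\le e^{-2u^2/(na^2)}$ for $u>0$.

## 2. Two deterministic lemmas

Let $\Omega$ be one of $\mathcal X$, $\mathcal X\times[K]$ or $[n]$. We regard $k$ as a kernel on $\Omega$ through the maps $(x,m)\mapsto x$ and $i\mapsto X_i$. For a nonzero finite measure $\nu$ on $\Omega$, put $d_\nu(x)=\int k(x,y)\,d\nu(y)$. Let $T_\nu$ be the compact operator on $L^2(\nu)$ with kernel $k(x,y)/\sqrt{d_\nu(x)d_\nu(y)}$. Define three nonnegative quadratic forms:
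$$N_\nu(f)=\int f^2d_\nu\,d\nu,\qquad A_\nu(f)=\iint k(x,y)f(x)f(y)\,d\nu\,d\nu,$$
$$E_\nu(f)=\tfrac12\iint k(x,y)\big(f(x)-f(y)\big)^2\,d\nu\,d\nu .$$
Expanding the square gives $N_\nu=A_\nu+E_\nu$. For $h=\sqrt{d_\nu}\,f$ we have
$$\|h\|^2=N_\nu(f),\qquad\langle h,(I-T_\nu)h\rangle=E_\nu(f).$$
Hence $0\preceq T_\nu\preceq I$.

Eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are listed with multiplicity and padded with zeros. For $0<\gamma\le1$, the min–max principle says that
$$\lambda_{j+1}(T_\nu)\le1-\gamma\iff E_\nu\ge\gamma N_\nu\ \text{ on some subspace of codimension at most }j.\tag{2}$$

**Lemma 1 (Cheeger's inequality).** $\lambda_2(T_{P_m})\le1-\Gamma^2/8$.

*Proof.* Take $\nu=P_m$ and drop the subscripts from $N,E,J,\pi$. Then
$$N(f)=\kappa_{mm}\int f^2\,d\pi,\qquad E(f)=\tfrac12\kappa_{mm}\int\big(f(x)-f(y)\big)^2dJ .$$
Let $u\ge0$ be square integrable with $\pi(u>0)\le\frac12$, and put $Y_s=\{u^2>s\}$. The definition of $\Gamma$ and Cauchy–Schwarz give
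$$\begin{aligned}\Gamma\int u^2d\pi&\le2\int_0^\infty J(Y_s\times Y_s^c)\,ds=\int|u(x)^2-u(y)^2|\,dJ\\
&\le\Big(\int\big(u(x)-u(y)\big)^2dJ\Big)^{1/2}\Big(4\int u^2d\pi\Big)^{1/2}.\end{aligned}$$
So $E(u)\ge\frac{\Gamma^2}8N(u)$. If $\int f\,d\pi=0$ and $a$ is a $\pi$-median of $f$, then
$$E(f)\ge E\big((f-a)_+\big)+E\big((f-a)_-\big)\ge\tfrac{\Gamma^2}8N(f-a)\ge\tfrac{\Gamma^2}8N(f).$$
Apply (2). ∎

Now let $\mu$ be a probability measure on $\Omega$, and let $\Omega_1,\dots,\Omega_K$ be a partition into sets of positive measure. Write $\mu_m$ for the restriction of $\mu$ to $\Omega_m$, and put
$$\mathrm{vol}_m=N_\mu(1_{\Omega_m}),\qquad \mathrm{cut}_m=E_\mu(1_{\Omega_m})=\int_{\Omega_m}\int_{\Omega_m^c}k\,d\mu\,d\mu,\qquad g_m=\sqrt{\frac{d_\mu}{\mathrm{vol}_m}}\;1_{\Omega_m}.$$
The functions $g_m$ are exactly orthonormal in $L^2(\mu)$. Let $\Pi$ project onto the span of the top $K$ eigenfunctions of $T_\mu$.

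**Lemma 2.** *Let $0<\gamma\le1$. If $\lambda_2(T_{\mu_m})\le1-\gamma$ for all $m$, then $\lambda_{K+1}(T_\mu)\le1-\gamma/K$, and*
$$\sum_m\|g_m-\Pi g_m\|^2\le\frac K\gamma\sum_m\frac{\mathrm{cut}_m}{\mathrm{vol}_m}.$$

*Proof.* By (2), one linear condition on $f|_{\Omega_m}$ ensures that $A_{\mu_m}(f)\le(\gamma^{-1}-1)E_{\mu_m}(f)$. If $f$ satisfies all $K$ conditions, then
$$A_\mu(f)\le K\sum_mA_{\mu_m}(f)\le K(\gamma^{-1}-1)\sum_mE_{\mu_m}(f)\le K(\gamma^{-1}-1)E_\mu(f).$$
The first inequality holds because $\sqrt{A_\mu}$ is a seminorm and $f=\sum_mf1_{\Omega_m}$. The last holds because $k\ge0$. Adding $E_\mu(f)$ gives $N_\mu(f)\le(K/\gamma)E_\mu(f)$, and (2) yields the first claim.

It follows that $I-T_\mu\succeq(\gamma/K)(I-\Pi)$. Evaluate both sides at $g_m$, use $\langle g_m,(I-T_\mu)g_m\rangle=\mathrm{cut}_m/\mathrm{vol}_m$, and sum over $m$. ∎

## 3. Proof of Theorem A

We apply Lemma 2 to the uniform measure $\mu$ on $[n]$, with $\Omega_m=\mathcal Z_m$. Then $d_\mu(i)=D_i$ and $T_\mu=L$. Put
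$$\eta=n^{-1/2}+\delta,\qquad\varepsilon=B\eta/w\le\Gamma^2/32\le1/32 .$$

### Step 1. The good event

Let $\xi_1,\dots,\xi_n$ be i.i.d. in a separable Hilbert space with $\|\xi_i\|\le M$, and let $\bar\xi$ be their average. Then $\mathbb E\|\bar\xi-\mathbb E\xi_1\|^2\le M^2/n$. McDiarmid's inequality with $a=2M/n$ therefore gives
$$\Pr\big(\|\bar\xi-\mathbb E\xi_1\|>M\eta\big)\le e^{-n\delta^2/2}.$$

Write $k(x,y)=\langle k_x,k_y\rangle$, where $x\mapsto k_x$ is a continuous feature map into a separable Hilbert space $\mathcal H$. Put $d_m=w_mq_m^2$, and consider
$$1_{\{Z=m\}}\,k_X\qquad\text{and}\qquad1_{\{Z=m\}}\,\frac{k_X\otimes k_X}{d_m(X)} .$$
The first has norm at most $\sqrt b$. The second almost surely has Hilbert–Schmidt norm at most $B/w$. Call their expectations $a_m,W_m$ and their sample averages $\hat a_m,\hat W_m$. Outside an event of probability at most $2Ke^{-n\delta^2/2}$,
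$$\|\hat a_m-a_m\|\le\sqrt b\,\eta,\qquad\|\hat W_m-W_m\|_{\rm HS}\le\varepsilon\qquad\text{for all }m.\tag{3}$$

Next, let $U$ be the average over $i\ne j$ of $h_{ij}=k(X_i,X_j)1_{\{Z_i\ne Z_j\}}/b\in[0,1]$. Since $\kappa_{m\ell}\le S\kappa_m\le Sb$ for $m\ne\ell$, we have $\mathbb Eh_{12}\le S$.

Put $p=\lfloor n/2\rfloor\ge n/3$. Then $pU$ is the average, over all permutations $\sigma$ of $[n]$, of the sums $\sum_{j\le p}h_{\sigma(2j-1)\sigma(2j)}$. Each of these sums has independent terms. By Jensen's inequality and the bound $e^x\le1+2x$ on $[0,1]$,
$$\mathbb Ee^{pU}\le(\mathbb Ee^{h_{12}})^p\le e^{2pS}.$$
By Markov's inequality, outside an event of probability at most $e^{-n\delta^2/3}$,
$$\sum_m\mathrm{cut}_m\le bU\le b(2S+\delta^2).\tag{4}$$

From now on assume (3), (4) and the almost sure bounds $q_{Z_i}(X_i)\ge r$. This event has the probability claimed in the theorem.

### Step 2. Degrees and volumes

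Let $i\in\mathcal Z_m$. The numbers $d_{\mu_m}(i)=\langle\hat a_m,k_{X_i}\rangle$ and $d_m(X_i)=\langle a_m,k_{X_i}\rangle$ differ by at most $b\eta=\varepsilon wr^2\le\varepsilon d_m(X_i)$. Thus
$$D_i\ge d_{\mu_m}(i)\ge(1-\varepsilon)\,d_m(X_i)\ge(1-\varepsilon)wr^2.\tag{5}$$
Also $\|a_m\|=w_m\sqrt{\kappa_{mm}}\ge wr$ and $\sqrt b\,\eta\le\varepsilon wr$. Hence
$$\mathrm{vol}_m\ge A_\mu(1_{\mathcal Z_m})=\|\hat a_m\|^2\ge(1-\varepsilon)^2w^2r^2.\tag{6}$$
In particular, no class is empty.

### Step 3. Each class keeps its spectral gap

For any $\nu$, define $F:L^2(\nu)\to\mathcal H$ by $Fh=\int h(x)\,d_\nu(x)^{-1/2}k_x\,d\nu(x)$. Then $T_\nu=F^*F$ has the same nonzero eigenvalues as
$$FF^*=\int\frac{k_x\otimes k_x}{d_\nu(x)}\,d\nu(x).$$
For $\nu=P_m$ this operator is $W_m$. For $\nu=\mu_m$ it is $\preceq\hat W_m/(1-\varepsilon)$, by (5). The min–max principle, (3) and Lemma 1 now give
$$\lambda_2(T_{\mu_m})\le\frac{\lambda_2(W_m)+\varepsilon}{1-\varepsilon}\le1-\frac{\Gamma^2/8-2\varepsilon}{1-\varepsilon}\le1-\frac{\Gamma^2}{16}.\tag{7}$$

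### Step 4. The cones

Define $G\in\mathbb R^{n\times K}$ by $G_{im}=g_m(i)/\sqrt n$. Its columns are orthonormal. Lemma 2, with (4), (6) and (7), gives
$$\|G-VV^{\top}G\|_{\rm HS}^2\le\Delta:=\frac{16KB\,(2S+\delta^2)}{(1-\varepsilon)^2w^2\Gamma^2}.$$

Take a polar decomposition $V^\top G=OH$ with $O$ orthogonal. Since $\|V^\top G\|_{\rm op}\le1$, we have $0\preceq H\preceq I$. Let $e_1,\dots,e_K$ be the columns of $O$. Then
$$\begin{aligned}\sum_m\sum_{i\in\mathcal Z_m}\|\Phi_i-G_{im}e_m\|^2&=\|VO-G\|_{\rm HS}^2=2K-2\operatorname{tr}H\\
&\le2K-2\operatorname{tr}H^2=2\|G-VV^\top G\|_{\rm HS}^2\le2\Delta.\end{aligned}\tag{8}$$

For $i\in\mathcal Z_m$, (5) and $D_j\le b$ give
$$G_{im}^2=\frac{D_i}{\sum_{j\in\mathcal Z_m}D_j}\ge\frac{(1-\varepsilon)w}{B\,|\mathcal Z_m|}.$$
If $\Phi_i=0$ or $\angle(\Phi_i,e_m)\ge\theta$, then $i$ contributes at least $G_{im}^2\sin^2\theta$ to the left side of (8). So the fraction of such $i$ in $\mathcal Z_m$ is at most
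$$\frac{2B\Delta}{(1-\varepsilon)w\sin^2\theta}\le\frac{64}{(1-\varepsilon)^3}\cdot\frac{KB^2(S+\delta^2)}{w^3\Gamma^2\sin^2\theta}.$$
Finally, $64\,(32/31)^3<72$. ∎

## 4. Proof of the Corollary

We may assume that $c_1\varphi_n/w^{3/2}+\psi(2t)<1$, since otherwise the conclusion is void. This has two consequences.

- We have $n^{-1/2}+\delta\le\Gamma^2\varphi_n\le w\Gamma^2/(32B)$, so Theorem A applies.
- We have $2t\le B/w$. Indeed $q_m^2/\|q_m\|^2_{L^2(\bar P)}\le b/(wr^2)=B/w$, so a larger $t$ would give $\psi(2t)=K$.

Define the acute angle $\theta$ by $2\sin\theta=c_0\sqrt{\varphi_n}/(w^3t)$. The hypothesis on $t$ gives $\theta<\pi/6$, and clearly $\sin2\theta\le2\sin\theta\le\tau$. From $2t\le B/w$ and $c_0=9B^2$ we get $\sin\theta\ge9B\sqrt{\varphi_n}/w^2$.

Since $Kw\le1$ and $(S+\delta^2)/\Gamma^2\le\varphi_n^2$, Theorem A gives $(\alpha,\theta)$-OCS with
$$\alpha\le\frac{72}{81}\cdot Kw\cdot\frac{S+\delta^2}{\Gamma^2\varphi_n}\le\varphi_n\le\frac{c_1\varphi_n}{w^{3/2}}+\psi(2t).$$
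The failure probability is at most
$$(2K+1)e^{-n\delta^2/3}\le8K^2\exp\Big(-\frac{n\delta^4}{3(\delta^2+S+\mathcal C)}\Big).$$
This proves the cone theorem. ∎

## 5. Proof of Theorem B

Let $\mu$ be the law of $(X,Z)$ on $\mathcal X\times[K]$, and let $\Omega_m=\mathcal X\times\{m\}$. Keeping the label makes the components disjoint even when their supports overlap. We have $d_\mu=\bar q^{\,2}$ and $T_{\mu_m}=T_{P_m}$, and
$$\mathrm{vol}_m=w_m\kappa_m,\qquad\mathrm{cut}_m=w_m\sum_{\ell\ne m}w_\ell\kappa_{m\ell}\le S\,\mathrm{vol}_m .$$

Identify $L^2(\bar P)$ with the functions in $L^2(\mu)$ that do not depend on the label. The operator $T_\mu$ equals $\bar T$ on this subspace and vanishes on its orthogonal complement. So we may take $\Pi=\Pi_{\mathcal R}$ in Lemma 2. Together with Lemma 1, this gives
$$\sum_m\operatorname{dist}(g_m,\mathcal R)^2\le8K^2S/\Gamma^2 .$$

Since $0\le\sqrt{w_m}\,q_m\le\bar q$, we have $(\bar q-\sqrt{w_m}\,q_m)^2\le\bar q^{\,2}-w_mq_m^2$. Therefore
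$$\big\|\bar q\,1_{\Omega_m}-\sqrt{w_m}\,q_m\big\|^2_{L^2(\mu)}\le\int_{\Omega_m}(\bar q^{\,2}-w_mq_m^2)\,d\mu+\int_{\Omega_m^c}w_mq_m^2\,d\mu=2\,\mathrm{cut}_m .$$
Dividing by $\mathrm{vol}_m$ and summing gives $\sum_m\operatorname{dist}(g_m,\mathcal Q)^2\le2KS$.

Let $\mathcal G=\operatorname{span}(g_1,\dots,g_K)$. Every $K$-dimensional subspace $\mathcal M$ satisfies
$$\|\Pi_{\mathcal G}-\Pi_{\mathcal M}\|_{\rm HS}^2=2K-2\operatorname{tr}(\Pi_{\mathcal G}\Pi_{\mathcal M})=2\sum_m\operatorname{dist}(g_m,\mathcal M)^2 .$$
The triangle inequality through $\Pi_{\mathcal G}$ now gives
$$\|\Pi_{\mathcal Q}-\Pi_{\mathcal R}\|_{\rm HS}\le2\sqrt{KS}+4K\sqrt S/\Gamma\le6K\sqrt S/\Gamma .$$
This is at most $6\varphi$, because $K\le1/w$ and $\Gamma\le1$. ∎

## 6. The powers of $S$ are optimal

Let $\mathcal X$ consist of the points $x_0=(1,1)$, $x_1=(1,s)$ and $x_2=(s,1)$ of $\mathbb R^2$, with $k(x,y)=x\cdot y$. For $m=1,2$ take $w_m=\frac12$, and let $P_m$ put mass $1-s$ at $x_m$ and mass $s$ at $x_0$. We may take $b=2$ and $r=1$.

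As $s\downarrow0$, direct computation gives $\Gamma\to1$ and $S\sim8s$. Also $\mathcal C=O(s)$: the function inside its norm is bounded on the support of $P_m\otimes P_m$, and it is $O(s)$ at $(x_m,x_m)$.

*Theorem A.* As $n\to\infty$, almost surely a fraction $s+o(1)$ of each class lies at $x_0$. All these points have the same embedding, and the two cones are disjoint. So any OCS has $\alpha\ge s-o(1)$, and the linear dependence on $S$ cannot be improved.

*Theorem B.* The operator $\bar T$ has rank two, and its range is spanned by the two coordinate functions divided by $\bar q$. With $u=1_{\{x_1\}}-1_{\{x_2\}}$, symmetry gives
$$\mathcal R=\operatorname{span}(\bar q,u),\qquad\mathcal Q=\operatorname{span}(q_1+q_2,u),$$
and $u$ is orthogonal to both $\bar q$ and $q_1+q_2$. The ratio $(q_1+q_2)/\bar q$ equals $2$ at $x_0$, which has mass $s$. It takes a common value $\sqrt2+o(1)$ at $x_1$ and $x_2$. Hence
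$$\|\Pi_{\mathcal Q}-\Pi_{\mathcal R}\|_{\rm HS}=\sqrt2\,\sin\angle(\bar q,\,q_1+q_2)\asymp\sqrt s\asymp\sqrt{S+\mathcal C}.$$
On the basis of a simulation, [SWY, Section 3.2] suggest that the square root in $\varphi$ might be removable. This example shows that in general it is not.
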